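# Strictifying Tricategories by Means of Double Categories

Claude

*Autonomous unpublished manuscript*

## Abstract

Gordon, Power, and Street showed that some tricategories are not triequivalent to strict 3-categories. In this paper we determine which ones are. The endomorphisms of an identity 1-cell form a braided monoidal category, and we prove that a tricategory can be made strict if and only if each of these braidings is symmetric and is the identity on every pair $(s,s)$. Following Aleiferi's treatment of Cartesian structure, we replace the hom-bicategories by double categories, and we find the strict structure in their vertical direction. The same method determines which arrows of a monoidal bicategory can be the vertical arrows of a monoidal double category. Lastly, we show that every Cartesian bicategory comes from a Cartesian and fibrant double category.

# Chapter 1. Introduction

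Every bicategory is biequivalent to a strict 2-category. When Gordon, Power, and Street introduced tricategories in [GPS95], they found that the corresponding statement fails one dimension higher. Every tricategory is triequivalent to a Gray-category, in which only the interchange law is weak. The interchange law cannot always be made strict, because a braided monoidal category is a tricategory with one object and one 1-cell, and its braiding need not be a symmetry. Their example leaves open which tricategories can be made strict, and whether braidings are the only obstruction.

Later work has mostly gone in two other directions. One gives further counterexamples, such as Simpson's theorem on the 3-type of the sphere [Sim98]. The other moves the weakness elsewhere, for instance to the units, as in [JK07] and [CH25]. Criteria for strictness are known in special cases. Deligne showed that a Picard groupoid can be made strictly commutative when its symmetries $c_{s,s}$ are identities [Del73], and Kim treated general symmetric monoidal categories [Kim16]. For 3-groupoids one can use Postnikov invariants. As far as we know, no criterion has been given for an arbitrary tricategory.

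We give one here. Call a 2-cell from an identity 1-cell to itself a *scalar*. The scalars at an object form a monoidal category with a braiding $c$. Our main result, Theorem 4.1.2, says that **a tricategory is triequivalent to a strict 3-category if and only if**
$$c_{t,s}\,c_{s,t}=1\qquad\text{and}\qquad c_{s,s}=1$$
**for all scalars $s,t$ at each object.** No invertibility is assumed of any cells.

The method comes from Aleiferi's thesis [Ale18]. There, the difficulties of working with products in a bicategory are avoided by supplying an ordinary category of well-behaved arrows as the vertical category of a double category. The structure then lives in a strict 2-category, and it is weak only horizontally. We apply this idea to the composition of a tricategory. If every 2-cell can be made vertical, then composition becomes a double functor, and a double functor is strict on vertical arrows.

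To carry this out we need to know all the relations among interchangers. Delpeuch and Vicary proved that exchanging the heights of vertices is a convergent rewriting system on connected string diagrams, and they solved the word problem for disconnected diagrams by means of their nesting trees [DV22]. Forest and Mimram used rewriting to prove coherence theorems for Gray-categories, under hypotheses that ensure termination [FM22]. More recently, Chanavat showed that the strict and weak free constructions agree on 2-polygraphs whose generators have nonempty sources and targets [Cha26]. We cannot make such restrictions, since the 2-cells into and out of identity 1-cells must be represented too. We replace termination by Garside's theory of positive braids [Gar69], and we then study the braids that occur as mapping classes.

The reader will need the basic theory of bicategories and tricategories, as in [Gur13], and of braid groups, as in [FM12]. All structures are small relative to some universe. The paper is organized as follows.

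In Chapter 2 we review Gray-categories and scalars. We prove that a composite of interchangers is determined by its braid, and that every closed composite is an identity under the condition above.

In Chapter 3 we build a double category from a bicategory and a choice of vertical arrows. Chapter 4 contains the characterization theorem and some examples.

In Chapter 5 we give converses to the theorems of Shulman [Shu10] and Patterson [Pat24], which produce monoidal and Cartesian bicategories from double categories. The conclusion compares the two directions of these double categories.

# Chapter 2. Gray-Categories and Their Diagrams

## 2.1 Gray-Categories

We write composites of 1-cells and of 2-cells in diagrammatic order.

**Definition 2.1.1.** [GPS95] A **Gray-category** $\mathcal G$ consists of:

i. objects $x,y,\dots$ and 2-categories $\mathcal G(x,y)$, whose cells are called the 1-cells, 2-cells, and 3-cells of $\mathcal G$, with composition of 2-cells written $\alpha;\beta$;

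ii. identity 1-cells and whiskering 2-functors $f(-)$ and $(-)g$, which are strictly associative and unital and give a composite $fg$ of 1-cells;

iii. for horizontally adjacent 2-cells $\alpha:f\Rightarrow f'$ and $\beta:g\Rightarrow g'$, an invertible 3-cell
$$\chi_{\alpha,\beta}:(\alpha g);(f'\beta)\Rrightarrow(f\beta);(\alpha g'),$$
called the **interchanger**.

The interchanger is natural in $\alpha$ and $\beta$, preserves identities and composites in each variable, and satisfies
$$\chi_{h\alpha,\beta}=h\chi_{\alpha,\beta},\qquad \chi_{\alpha h,\beta}=\chi_{\alpha,h\beta},\qquad \chi_{\alpha,\beta h}=\chi_{\alpha,\beta}h.$$

A strict 3-category is a Gray-category whose interchangers are identities. A **Gray monoid** is a Gray-category with one object. In any Gray-category, the formula $\alpha\otimes\beta=(\alpha g);(f'\beta)$ defines pseudofunctors
$$\otimes:\mathcal G(x,y)\times\mathcal G(y,z)\to\mathcal G(x,z),$$
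with constraints given by $\chi$. They are strictly associative and unital.

**Theorem 2.1.2.** [GPS95], [Gur13] *Every tricategory is triequivalent to a Gray-category. Every monoidal bicategory is monoidally biequivalent to a Gray monoid.*

## 2.2 Scalars

Let $x$ be an object of a tricategory, with identity 1-cell $I$. The 2-cells $I\Rightarrow I$ and the 3-cells between them form a monoidal category $S_x$ under $;$. Its objects are the **scalars** at $x$.

Horizontal composition, transported along the unit constraint $I\otimes I\simeq I$, gives a strong monoidal functor $m:S_x\times S_x\to S_x$ with monoidal isomorphisms $m(s,1)\cong s\cong m(1,s)$. Such a functor is called a **multiplication** in [JS93, §5], where it is shown to determine a braiding
$$c_{s,t}:\ s;t\cong m(s,1);m(1,t)\cong m(s,t)\cong m(1,t);m(s,1)\cong t;s. \tag{1}$$
In a Gray-category, $c_{s,t}=\chi_{s,t}$. The following invariance property is well known.

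**Lemma 2.2.1.** *Let $H:S\to S'$ be a strong monoidal functor between monoidal categories with multiplications. If there is a monoidal isomorphism $Hm\cong m'(H\times H)$, then $H$ is braided. In particular, a triequivalence induces braided equivalences on scalars.*

*Proof.* Formula (1) gives the same result for any isomorphisms $m(s,1)\cong s$ and $m(1,t)\cong t$, provided the same ones are used at both ends. Indeed, another choice differs by automorphisms of $s$ and $t$, and $c$ is natural. We may therefore compute $c'_{Hs,Ht}$ with the isomorphisms transported from $S$, and we obtain the image of $c_{s,t}$.

For a triequivalence, the constraint for composition supplies the required isomorphism. Its left unit modification identifies the two ways of transporting along $I\otimes I\simeq I$. ∎

**Definition 2.2.2.** A class of objects in a braided monoidal category is **trivially braided** if $c_{t,s}c_{s,t}=1$ and $c_{s,s}=1$ for all $s,t$ in the class.

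**Remark 2.2.3.** Let $s_1,\dots,s_k$ belong to a trivially braided class. Then any braid that takes this list to itself acts as the identity on $s_1;\dots;s_k$. By the first equation, its action depends only on its permutation. The permutations that fix the list are generated by transpositions of equal entries, and each of these acts by a conjugate of some $c_{s,s}$.

## 2.3 Diagrams and Braids

For the rest of this chapter, consider a Gray-category $\mathcal G$.

**Definition 2.3.1.** A **word** $w$ is a composable list of 1-cells, possibly empty, and $\bar w$ is its composite. A **generator** $a:u\to v$ consists of parallel words $u,v$ and a 2-cell $\bar a:\bar u\Rightarrow\bar v$, called its label. A **layer** is a triple $(l,a,r)$, going from the word $lur$ to the word $lvr$. Its **offset** is the length of $l$.

A **diagram** $D$ is a composable sequence of layers. Its **value** $\bar D$ is the composite of the 2-cells $\bar l\bar a\bar r$. It is **closed** if its source and target are empty words.

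We draw diagrams from top to bottom, with a vertex for each layer and with wires for the letters of the words, as in [JS91]. The inputs and outputs of the vertex $a$ are the letters of $u$ and $v$.

**Definition 2.3.2.** Let $a:u\to v$ and $b:u'\to v'$ be generators. A **positive exchange** replaces two consecutive layers as follows:
$$(l,\,a,\,mu'r),\ (lvm,\,b,\,r)\quad\longmapsto\quad(lum,\,b,\,r),\ (l,\,a,\,mv'r).$$
Its value is the 3-cell obtained from $\bar l\,\chi_{\bar a\bar m,\bar b}\,\bar r$ by composing with the other layers. A **path** is a sequence of positive exchanges and their inverses, and its value is the composite 3-cell. A **loop** is a path that ends where it starts.

In a positive exchange, the vertex on the left moves down past the vertex on the right. Suppose the layers in positions $i$ and $i+1$ have offsets $p$ and $p'$, and the first has $o$ outputs. They admit a positive exchange exactly when
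$$p+o\le p'.$$
The exchange is then determined by $i$ together with its source, and also by $i$ together with its target. We denote it by $\sigma_i$.

A path of diagrams with $n$ layers thus determines an element of the braid group $B_n$, which we call its **braid**. Only finitely many diagrams can be reached from a given one, since the source and the generators are fixed and the offsets are bounded.

**Lemma 2.3.3.** *Let $i\neq j$, and consider the braid relation between $\sigma_i$ and $\sigma_j$. Either side of it can be applied to a diagram $D$ if and only if both $\sigma_i$ and $\sigma_j$ can be applied to $D$. The two sides then have the same end and the same value.*

*Proof.* If $|i-j|\geq2$, the exchanges involve disjoint layers, and their values commute by the interchange law of the hom-2-category.

Otherwise, consider three consecutive layers with generators $a,b,c$ and offsets $p_1,p_2,p_3$. Let $o_a$ be the number of outputs of $a$, and let $d_a$ be $o_a$ minus the number of inputs. Use the same notation for $b$. Both exchanges apply when
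$$p_1+o_a\le p_2,\qquad p_2+o_b\le p_3. \tag{2}$$
The three steps of $\sigma_1\sigma_2\sigma_1$ require
$$p_1+o_a\le p_2,\qquad p_1+o_a\le p_3,\qquad p_2-d_a+o_b\le p_3-d_a.$$
The three steps of $\sigma_2\sigma_1\sigma_2$ require
$$p_2+o_b\le p_3,\qquad p_1+o_a\le p_3-d_b,\qquad p_1+o_a\le p_2.$$
Each list is equivalent to (2). Both paths end with $c,b,a$ at offsets $p_3-d_a-d_b$, $p_2-d_a$, and $p_1$.

One path moves $a$ past the composite of $b$ and $c$ and then exchanges those two. The other performs these operations in the opposite order. Their values agree because $\chi_{\bar a,-}$ preserves composites and is natural. ∎

Let $B_n^+$ be the monoid presented by the braid relations. By the lemma, it makes sense to say that an element of $B_n^+$ **applies** to $D$, and to speak of its end and its value. We say that $p$ **divides** $w$ if $w=pp'$ for some $p'\in B_n^+$.

**Theorem 2.3.4.** [Gar69] *The map $B_n^+\to B_n$ is injective. Any two elements of $B_n^+$ divide a common element. If $\sigma_i$ and $\sigma_j$ divide $w$, with $i\ne j$, then so does the element $\delta_{ij}$ represented by the two sides of their braid relation.*

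**Lemma 2.3.5.** *If $p,q\in B_n^+$ apply to $D$, then they divide a common element that applies to $D$.*

*Proof.* Choose $w$ divisible by $p$ and $q$. We show, by induction on the length of $w$ and for all $D$ at once, that the required element can be chosen to divide $w$. This is clear if $p$ or $q$ is empty.

If $p$ and $q$ are divisible by the same $\sigma_i$, we apply $\sigma_i$ to $D$, cancel it from $p$, $q$, and $w$, and use the inductive hypothesis.

Otherwise, let $\sigma_i$ divide $p$ and $\sigma_j$ divide $q$. Then $\delta_{ij}$ divides $w$, and it applies to $D$ by Lemma 2.3.3. By the previous case, $p$ and $\delta_{ij}$ divide an element $r$ that applies to $D$ and divides $w$. Now $r$ and $q$ are both divisible by $\sigma_j$, so we can use that case once more. ∎

**Proposition 2.3.6.**

1. *Every path has the same ends, braid, and value as a path of the form $pq^{-1}$, with $p$ and $q$ positive.*
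2. *Two paths with the same start and the same braid have the same end and the same value.*

*Proof.* Let $p$ and $q$ be positive paths from the same diagram. Lemma 2.3.5 gives $qq'=pp'$, so we may replace $q^{-1}p$ by $q'p'^{-1}$. The first statement follows by induction on the length of the path.

For the second, it suffices to treat a path $pq^{-1}$ with trivial braid. Then $p=q$ in $B_n^+$, by Theorem 2.3.4. A positive path is determined by its word and its end, so $p$ and $q$ have the same start. They have the same value by Lemma 2.3.3. ∎

The next lemma also follows from Proposition 2.3.6 and the termination theorem of [DV22]. We include a direct proof.

**Lemma 2.3.7.** *Every loop at a closed and connected diagram has trivial braid.*

*Proof.* We first show that there is no nonempty positive loop. If there were one, then after taking a power we could assume that every vertex returns to its own position.

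Consider a wire $e$ from $u$ to $v$, and a third vertex $z$. This vertex is above $u$, below $v$, or at an intermediate height on the left or the right of $e$. Its position in this sense changes only when it is exchanged with $u$ or $v$. Positive exchanges change it in the cyclic order
$$\text{above}\xrightarrow{\ u\ }\text{left}\xrightarrow{\ v\ }\text{below}\xrightarrow{\ v\ }\text{right}\xrightarrow{\ u\ }\text{above}.$$
So if $z$ is exchanged with one end of $e$ during the loop, it is exchanged with the other end too.

Now take two vertices $z$ and $u$ that are exchanged, and follow a shortest chain of wires from $u$ to $z$. We find that $z$ is exchanged with a vertex to which it is joined by a wire, which is impossible.

By finiteness, we can therefore reach a diagram that admits no positive exchange. A loop at that diagram has the braid of some $pq^{-1}$, where $p$ and $q$ start there and so are empty. Every loop at the original diagram is conjugate to such a loop. ∎

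## 2.4 Islands

We now turn to disconnected diagrams. Draw $D$ as a piecewise linear graph $\Gamma$ in a square, with descending wires and with the vertices at distinct heights. The drawing is unique up to an isotopy that preserves the order of the heights. The two sides of an exchange are obtained from a picture with $a$ and $b$ side by side, by raising one or the other.

A path therefore gives an isotopy of the square, fixed on the boundary, in which the vertices trace out its braid. Recall that $B_n$ is the mapping class group of a disc with $n$ marked points [FM12, Chapter 9]. So the braid of a loop at $D$ is represented by a homeomorphism $h$ with $h(\Gamma)=\Gamma$. This homeomorphism preserves the direction of the wires and the order of the inputs and outputs at each vertex.

**Definition 2.4.1.** Let $C$ be a component of $\Gamma$ that does not meet the boundary. The union $X$ of $C$ and the regions it encloses is called an **island**, and $C$ is its **coast**. An island is a **block** if its vertices occupy consecutive layers.

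Two islands are either nested or disjoint. An island $X$ is surrounded by a single face of $\Gamma$, which is labelled by an object of $\mathcal G$. Deleting everything outside $X$ leaves a closed diagram $D|X$ at that object. A path from $D$ restricts to a path from $D|X$, whose braid is obtained by deleting the other strands. If $X$ is a block, its layers have the form $l(D|X)r$ for some words $l$ and $r$.

The decomposition in the following lemma is close to the one used for the word problem in [DV22].

**Lemma 2.4.2.** *Let $X_1,\dots,X_k$ be disjoint islands of $D$. Let $\Gamma_0$ be the rest of $\Gamma$, together with the boundary of the square. There is a path from $D$ to a diagram in which:*

i. *every $X_j$ is a block;*

ii. *the blocks in any one face of $\Gamma_0$ follow one another, with the same words $l$ and $r$;*

iii. *if the closed diagrams of two blocks are joined by a path, then they are equal.*

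*Proof.* Let $X$ be one of the islands, and suppose it has at least two vertices. We first find a vertex at which it can be shortened.

Consider the pairs $(a,Y)$, where $a$ is a vertex of the coast and $Y$ is the closure of a component of $X\setminus\{a\}$. Choose a pair for which $Y$ contains the fewest vertices of the coast. No such vertex $b\neq a$ of $Y$ separates $X$, since a component of $X\setminus\{b\}$ that misses $a$ would give a smaller pair.

The highest and lowest points of $Y$ are distinct vertices of the coast. One of them, $u$, differs from $a$. Suppose it is the highest, the other case being dual. Since $Y$ contains a neighbourhood of $u$ in $X$, the vertex $u$ has no inputs, and the corner above it lies outside $X$.

Every corner between two outputs of $u$ lies inside $X$. Otherwise, since the complement of $X$ is connected, we could join that corner to the upper one by an arc outside $X$. This would give a simple closed curve that meets $X$ only at $u$ and has wires of $X$ on both sides. Then $u$ would separate $X$.

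Now move $u$ down by exchanges for as long as possible. Its outputs do not reach the boundary, so it stops just above a vertex $y$. Either $y$ receives an output of $u$, or $y$ has no inputs and lies between two outputs of $u$. In both cases $y$ belongs to $X$, and the outputs of $u$ and the inputs of $y$ together form an interval of wires of $X$.

We merge $u$ and $y$ into one generator, by composing the two layers on this interval. The result is an island with one vertex fewer. An exchange involving the merged vertex can be carried out by two exchanges in the original diagram. By induction, we may therefore treat every $X_j$ as a single vertex without wires.

Such a vertex can be moved anywhere in its face of $\Gamma_0$: along a generic arc, each passage through the height of another vertex is an exchange. We bring together the vertices in each face and undo the merging, which gives (i) and (ii). For (iii), we choose one closed diagram in each class under paths, and we reach it by exchanges inside the blocks. ∎

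**Proposition 2.4.3.** *Let $W$ be a class of 2-cells of $\mathcal G$ that contains the identities and is closed under composition and whiskering. Suppose that, at each object, the scalars in $W$ are trivially braided. Then every loop at a diagram with labels in $W$ has the identity as its value.*

*Proof.* We use induction on the number $n$ of vertices. There are no exchanges if $n\le1$, so let $n\geq2$.

Let $X_1,\dots,X_k$ be the islands that are maximal among those with fewer than $n$ vertices. They are disjoint. By conjugating the loop $\gamma$, we may assume that they are arranged as in Lemma 2.4.2. Let $h$ represent the braid of $\gamma$. It permutes the $X_j$ and preserves $\Gamma_0$.

We claim that, after an isotopy, $h$ is the identity outside those faces of $\Gamma_0$ that are discs, and that these faces contain all the $X_j$. There are two cases.

*Case 1: no island contains all the vertices.* Then $\Gamma_0$ is connected, so all its faces are discs. The map $h$ fixes the boundary and preserves the order of the inputs and outputs at each vertex. Working inwards from the boundary, we see that it preserves each wire and each vertex of $\Gamma_0$. We may thus assume that it fixes $\Gamma_0$ pointwise.

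*Case 2: an island $X$ contains all the vertices.* Its coast $C$ has at least two vertices. The graph $\Gamma_0$ consists of $C$, the boundary, and any wires that run from top to bottom. One of its faces is an annulus around $X$. The others are discs, and they contain the $X_j$.

By Lemma 2.3.7, in which the labels play no role, the restriction of $\gamma$ to $C$ has trivial braid. In particular, $h$ preserves each vertex and wire of $C$, and we may again assume that it fixes $\Gamma_0$ pointwise. On the annulus, $h$ is isotopic to the $t$-th power of a Dehn twist, for some $t$.

If we forget the vertices outside $C$, then the restrictions of $h$ to the disc faces become isotopic to the identity. So the braid of $C$ is the $t$-th power of the full twist. The full twist on at least two strands has infinite order, so $t=0$. This proves the claim.

In each face that contains islands, take a disc $\Delta$ around the consecutive blocks, and inside it take disjoint regular neighbourhoods $\Delta_j$ of the $X_j$. By the uniqueness of regular neighbourhoods, we may assume that $h$ is supported in the discs $\Delta$ and permutes the $\Delta_j$. The braid of $\gamma$ is therefore a product of two kinds of braids:

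- a braid inside each block;
- for each $\Delta$, a braid of whole blocks, in which the strands of each block run parallel.

Suppose that $h(X_j)=X_{j'}$. The restriction $\gamma_j$ of $\gamma$ to $X_j$ is a path from $D|X_j$ to $D|X_{j'}$. By (iii), these diagrams are equal, so $\gamma_j$ is a loop. Its braid is the braid inside the block $X_j$, as we see by deleting the other strands. Its value is the identity by the inductive hypothesis.

Each braid of whole blocks is realized by a path. Indeed, to pass one block across the next, we exchange every vertex of the one with every vertex of the other. Since $\chi$ preserves composites, the value of this step is a whiskering of $c_{s,t}^{\pm1}$, where $s,t\in W$ are the values of the two blocks. We have just seen that the braid takes the list of blocks to itself. So the path is a loop, and its value is the identity by Remark 2.2.3.

We have found a composite of loops with identity values that has the same braid as $\gamma$. The result follows by Proposition 2.3.6. ∎

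# Chapter 3. Double Categories

## 3.1 The Two Directions of a Double Category

We use the conventions of [Ale18]. A double category $\mathbb D$ has a category $D_0$ of objects and vertical arrows, while its horizontal arrows form a bicategory $\mathcal H(\mathbb D)$. Double functors preserve vertical composition strictly and horizontal composition up to coherent isomorphism. With the vertical transformations, they form a strict 2-category $\mathbf{DblCat}$ with finite products.

The **vertical 2-category** $\mathcal V(\mathbb D)$ has $D_0$ as its underlying category. Its 2-cells are the cells whose top and bottom are horizontal identities, read from the right side to the left. A double functor acts on these cells after conjugation by its unit constraint, and the result is a *strict* 2-functor. So $\mathcal V$ is a product-preserving functor from double categories and double functors to 2-categories and strict 2-functors.

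We refer to [Shu10, §3] for companions and conjoints. Two companions of the same vertical arrow are related by a canonical isomorphism, and these isomorphisms are compatible with composition and with double functors. A right adjoint of a companion is a conjoint. A double category is **fibrant** if every vertical arrow has a companion and a conjoint.

## 3.2 The Double Category of a Marking

The following is a version of Ehresmann's double category of quintets. For equipments it appears in [Shu08, Appendix C].

**Definition 3.2.1.** A **marking** of a bicategory $\mathcal B$ is a pseudofunctor $F:\mathcal A\to\mathcal B$ such that:

i. $F$ is surjective on objects up to equivalence;

ii. every 2-cell of $\mathcal A$ is invertible, and any two parallel 2-cells of $\mathcal A$ are equal.

The marking is **strict** if $F$ is. For isomorphic arrows $f,f'$ of $\mathcal A$, we write $\iota:Ff\cong Ff'$ for the image of the unique isomorphism.

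**Definition 3.2.2.** The double category $\mathbb Q(F)$ has the same objects as $\mathcal A$. Its vertical arrows are the isomorphism classes $[f]$ of arrows of $\mathcal A$. Its horizontal arrows from $a$ to $b$ are the arrows $Fa\to Fb$ of $\mathcal B$. A cell with top $M$, bottom $N$, left side $[f]$, and right side $[g]$ is a 2-cell
$$M;Fg\Rightarrow Ff;N,$$
where different choices of $f$ and $g$ are identified by means of $\iota$. Both compositions of cells are given by pasting.

The identifications are consistent because the isomorphisms in $\mathcal A$ are unique. The projection $\mathcal H(\mathbb Q(F))\to\mathcal B$ is a biequivalence.

The arrow $Ff$ is a companion of $[f]$, with both structure cells given by the identity of $Ff$, up to unit constraints. The canonical isomorphism between the companions $Ff$ and $Ff'$ is $\iota$. If every $Ff$ has a right adjoint, then $\mathbb Q(F)$ is fibrant.

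**Proposition 3.2.3.** *Let $F:\mathcal A\to\mathcal B$ and $F':\mathcal A'\to\mathcal B'$ be strict markings.*

1. *A pair of pseudofunctors $T_0:\mathcal A\to\mathcal A'$ and $T:\mathcal B\to\mathcal B'$ with $F'T_0=TF$ induces a double functor $\mathbb Q(F)\to\mathbb Q(F')$.*
2. *A pair of pseudonatural transformations $(\tau_0,\tau)$ between such pairs, with $F'\tau_0=\tau F$, induces a vertical transformation.*
3. *Two pairs of transformations that are related by a similarly compatible pair of invertible modifications induce the same vertical transformation.*

*These assignments preserve finite products, identities, composites, and whiskering.*

*Proof.* We apply $T_0$ to objects and vertical arrows, and $T$ to horizontal arrows. A cell $\alpha$ is sent to
$$TM;TFg\cong T(M;Fg)\xRightarrow{T\alpha}T(Ff;N)\cong TFf;TN.$$
A pseudofunctor preserves pasting up to its constraints on the boundary. Along the horizontal sides, these are the constraints of the double functor. Along the vertical sides they are instances of $\iota$, so vertical composition is preserved strictly.

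For the second statement, the component at an object $a$ is $[(\tau_0)_a]$, and the component at $M$ is the pseudonaturality cell $\tau_M$. The axioms for horizontal composites and identities are those of $\tau$. Naturality with respect to a cell $\alpha$ is the naturality of $\tau$ with respect to the 2-cell $\alpha$, because the cells $\tau_{Ff}$ and $\tau_{Fg}$ are instances of $\iota$.

In the third statement, the components of the modification are instances of $\iota$. The modification axiom then says that the two cells at $M$ are equal in $\mathbb Q(F')$. The last assertion is immediate from the formulas. ∎

# Chapter 4. Strict Tricategories

## 4.1 The Characterization Theorem

Diagrams provide the markings that we need.

**Lemma 4.1.1.** *Let $W$ be a class of 2-cells of a Gray-category $\mathcal G$ such that every loop at a diagram with labels in $W$ has the identity as its value. Then there is a Gray-category $\mathcal A_W$ with:*

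i. *the objects of $\mathcal G$;*

ii. *words as 1-cells;*

iii. *diagrams with labels in $W$ as 2-cells;*

iv. *one 3-cell between two diagrams if they are joined by a path, and none otherwise.*

*Taking values defines a Gray-functor $F:\mathcal A_W\to\mathcal G$, and each $F_{x,y}:\mathcal A_W(x,y)\to\mathcal G(x,y)$ is a strict marking.*

*Proof.* Composition and whiskering are given by concatenation, and they take paths to paths. The interchanger of diagrams $D$ and $E$ is given by the path that moves every layer of $D$ past every layer of $E$. All the axioms on 3-cells hold, since parallel 3-cells are equal.

By hypothesis, parallel paths have equal values, so $F$ is well defined on 3-cells. It clearly preserves composition and whiskering. It sends the interchanger of $D$ and $E$ to $\chi_{\bar D,\bar E}$, by the axioms in Definition 2.1.1. Finally, every 1-cell is the value of a word of length one. ∎

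**Theorem 4.1.2.** *For a tricategory $\mathcal T$, the following are equivalent:*

1. *$\mathcal T$ is triequivalent to a strict 3-category.*
2. *At every object of $\mathcal T$, the scalars are trivially braided.*
3. *$\mathcal T$ is triequivalent to a Gray-category in which every loop has the identity as its value.*

*Proof.* $(1\Rightarrow2)$ In a strict 3-category every $c_{s,t}$ is an identity. The condition is invariant under triequivalence by Lemma 2.2.1.

$(2\Rightarrow3)$ By Theorem 2.1.2 and Lemma 2.2.1, we may replace $\mathcal T$ by a Gray-category with trivially braided scalars. We apply Proposition 2.4.3 to the class of all its 2-cells.

$(3\Rightarrow1)$ Let $\mathcal G$ be such a Gray-category, and let $F:\mathcal A\to\mathcal G$ be given by Lemma 4.1.1 for the class of all 2-cells. Since $F$ is a Gray-functor, it commutes with the composition pseudofunctors of Section 2.1. By Proposition 3.2.3, we obtain strictly associative and unital double functors
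$$\mathbb Q(F_{x,y})\times\mathbb Q(F_{y,z})\to\mathbb Q(F_{x,z}).$$
Applying $\mathcal V$ turns them into strict 2-functors. The 2-categories
$$\mathcal S(x,y)=\mathcal V(\mathbb Q(F_{x,y}))$$
therefore form a strict 3-category $\mathcal S$. Its 1-cells are words, and its 2-cells are classes $[D]$ of diagrams under paths. Its 3-cells $[D]\Rrightarrow[E]$ are the 3-cells $\bar D\Rrightarrow\bar E$ of $\mathcal G$.

To compare $\mathcal S$ with $\mathcal G$, let $\mathcal A^\sharp$ be the Gray-category with the objects, 1-cells, and 2-cells of $\mathcal A$, and with the 3-cells and interchangers taken from $\mathcal G$. Taking values and taking classes give maps
$$\mathcal G\longleftarrow\mathcal A^\sharp\longrightarrow\mathcal S.$$
The first is a Gray-functor by construction. The second preserves composition and whiskering. It sends each interchanger to an identity, since an interchanger of diagrams is an instance of $\iota$. So it is a Gray-functor too.

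Both are bijective on objects and surjective on 1-cells. Both are surjective on the 2-cells between any two parallel words: for the first, we use a diagram with one layer. Both are bijective on the 3-cells between any two parallel diagrams. Hence both are triequivalences. ∎

The categories enriched in double categories that appear in this proof are instances of the locally cubical bicategories of Garner and Gurski [GG09]. The construction does not change the objects, so we also have the following.

**Corollary 4.1.3.** *A monoidal bicategory $\mathcal B$ is monoidally biequivalent to a strict monoidal 2-category if and only if $\mathcal B(I,I)$ is trivially braided.*

## 4.2 Examples

**Example 4.2.1.** Both equations in Definition 2.2.2 concern automorphisms of scalars. So a tricategory in which no scalar has a nontrivial automorphism can be made strict, whatever its other cells may be.

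**Example 4.2.2.** Let $\mathcal E$ have finite limits, and give $\mathbf{Span}(\mathcal E)$ the tensor product induced by the product of $\mathcal E$. Its scalars form the category $\mathcal E$ with its Cartesian product. The only braiding on this is the usual symmetry, by naturality with respect to the arrows into the terminal object.

The symmetry of $s\times s$ is the identity exactly when the two projections agree. So $\mathbf{Span}(\mathcal E)$ is monoidally biequivalent to a strict monoidal 2-category if and only if $\mathcal E$ is a preorder. In particular, it is not enough for the scalars to be symmetric.

**Example 4.2.3.** The equation $c_{s,s}=1$ is not enough either. Consider the commutative monoid $\{1,s,t,st,0\}$, where $0$ is absorbing and $s^2=t^2=0$. Make it a strict monoidal groupoid by giving $st$ the automorphism group $\mathbb Z/2$ and adding no other arrows.

Let $c_{s,t}$ be the nontrivial automorphism, and let all other components be identities. Each hexagon either involves the unit or takes place at $0$, so this is a braiding. We have $c_{a,a}=1$ for every $a$, but $c_{t,s}c_{s,t}\neq1$.

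**Example 4.2.4.** In the fundamental 3-groupoid of a space, $c_{s,s}$ is the composite of $s\in\pi_2$ with the Hopf map $\eta$. The double braiding is the polarization of this quadratic function. Our criterion therefore reduces to the familiar obstruction from homotopy theory: the map $\eta^*:\pi_2\to\pi_3$ must vanish at every base point.

# Chapter 5. Monoidal and Cartesian Double Categories

## 5.1 Monoidal Double Categories

A monoidal double category is a pseudomonoid in $\mathbf{DblCat}$, and similarly in the braided and symmetric cases. If its vertical arrows have companions, then its horizontal bicategory has a structure of the same kind [Shu10], [HS19]. The constraint arrows are companions of the vertical constraints, and the constraint modifications are canonical isomorphisms between companions. Here we study the converse.

**Lemma 5.1.1.** *Let $F:\mathcal A\to\mathcal B$ be a marking that is a strict monoidal functor. Then $\mathbb Q(F)$ is a monoidal double category, and $\mathcal H(\mathbb Q(F))\to\mathcal B$ is a monoidal biequivalence. The same holds in the braided and symmetric cases.*

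*Proof.* We apply Proposition 3.2.3. The tensor products and units give double functors. The associativity, unit, and braiding equivalences give invertible vertical transformations. The pentagon, triangle, and hexagon modifications and the syllepsis give the corresponding equations.

As the companion of each vertical constraint, choose the image under $F$ of the constraint of $\mathcal A$. This is the constraint of $\mathcal B$, with its given pseudonaturality cells. The canonical isomorphisms between composites of these companions are instances of $\iota$. By uniqueness, they are the images of the modifications of $\mathcal A$, which are those of $\mathcal B$. So the projection preserves all the structure. ∎

**Theorem 5.1.2.** *Let $\mathcal B$ be a monoidal bicategory. Let $W$ be a class of arrows that contains the equivalences and is closed under composition, tensor product, and isomorphism. The following are equivalent:*

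1. *There is a monoidal double category $\mathbb D$ with all companions, and a monoidal biequivalence $\mathcal H(\mathbb D)\simeq\mathcal B$ under which the companions correspond exactly to $W$.*
2. *The scalars in $W$ are trivially braided.*

*If $W$ consists of left adjoints, then $\mathbb D$ is fibrant.*

*Proof.* $(1\Rightarrow2)$ Regard the monoid $D_0(I,I)$ as a discrete monoidal category, with the multiplication induced by the tensor product. Taking companions gives a strong monoidal functor from it to the scalars of $\mathcal H(\mathbb D)$. The canonical isomorphisms between companions show that this functor satisfies the hypothesis of Lemma 2.2.1, so it is braided. A discrete category is trivially braided, and hence so is the essential image of the functor.

$(2\Rightarrow1)$ We may assume that $\mathcal B$ is a Gray monoid, whose arrows are the 2-cells of a Gray-category with one object. Proposition 2.4.3 and Lemma 4.1.1 give a strict monoidal marking $F:\mathcal A_W\to\mathcal B$. We take $\mathbb D=\mathbb Q(F)$ and use Lemma 5.1.1. The companions are the arrows isomorphic to values of diagrams with labels in $W$, and these are exactly the arrows in $W$.

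The last statement holds because right adjoints of companions are conjoints. ∎

**Example 5.1.3.** Consider algebras and bimodules over a field $k$. The scalars are the vector spaces. The Morita equivalences can all be made vertical, since one-dimensional spaces are trivially braided. The left adjoints cannot, since they include $k^2$. For superalgebras in characteristic different from $2$, even the Morita equivalences cannot all be made vertical, because the odd line has $c_{s,s}=-1$.

If we do not prescribe the vertical arrows, then known coherence theorems are enough, and there is no obstruction.

**Corollary 5.1.4.** *Every monoidal, braided, or symmetric monoidal bicategory is equivalent, with its structure, to the horizontal bicategory of a fibrant double category of the same kind.*

*Proof.* Let $\mathcal A$ be the free structure of the given kind on the set of objects of $\mathcal B$, and let $F:\mathcal A\to\mathcal B$ be the strict evaluation functor. All arrows of $\mathcal A$ are equivalences, and all its 2-cells are invertible. Any two parallel 2-cells are equal, by [Gur13], [Gur11], and [GO13] respectively. (The version for a set of generators follows from the version for one generator by labelling the strands.) So $F$ is a marking, $\mathbb Q(F)$ is fibrant, and Lemma 5.1.1 applies. ∎

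## 5.2 Cartesian Double Categories

Patterson proved that the horizontal bicategory of a Cartesian and fibrant double category is Cartesian, and observed that the known examples seem to arise in this way [Pat24]. Nasu gave a partial converse [Nas25]. We obtain the full converse by combining markings with Power's strictification of products [Pow89].

Recall from [CKWW08] that a bicategory $\mathcal B$ is **Cartesian** if its bicategory $\mathbf{Map}(\mathcal B)$ of left adjoints has finite bicategorical products, its hom-categories have finite products $\wedge$, and the induced lax functors $\otimes$ and $I$ are pseudo. This property is invariant under biequivalence.

**Proposition 5.2.1.** [Ale18, Proposition 4.2.3] *Let $\mathbb D$ be fibrant. Suppose that $D_0$ and the hom-categories of $\mathcal H(\mathbb D)$ have finite products, and that the induced lax double functors $\times$ and $I$ are pseudo. Then $\mathbb D$ is Cartesian.*

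**Theorem 5.2.2.** *Every Cartesian bicategory is biequivalent to $\mathcal H(\mathbb D)$ for a Cartesian and fibrant double category $\mathbb D$ whose companions are exactly the left adjoints.*

*Proof.* Let $\mathcal K$ be the 2-category of finite products of representable pseudofunctors $\mathbf{Map}(\mathcal B)^{op}\to\mathbf{Cat}$, with pseudonatural transformations and modifications. It has strict finite products. Since $\mathbf{Map}(\mathcal B)$ has finite bicategorical products, the Yoneda lemma gives a biequivalence $\mathcal K\to\mathbf{Map}(\mathcal B)$.

Restricting it to the underlying category of $\mathcal K$ gives a marking $F$ of $\mathcal B$. Let $\mathbb D=\mathbb Q(F)$. Its companions are exactly the left adjoints, so it is fibrant. Its vertical category has finite products, and the companions $p,r$ of the projections exhibit them as bicategorical products in $\mathbf{Map}(\mathcal H(\mathbb D))$.

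With this choice of products, the lax double functor $\times$ of [Ale18] and the lax functor $\otimes$ of [CKWW08] both send $(M,N)$ to
$$(p;M;p^*)\wedge(r;N;r^*),$$
where the star denotes a right adjoint. They have the same projection cells to $M$ and $N$. In both constructions, the constraints are the unique globular cells compatible with these projections. The two versions of $I$ are both given by the terminal endomorphism of the terminal object.

So the constraints agree. They are invertible because $\mathcal H(\mathbb D)\simeq\mathcal B$ is Cartesian, and Proposition 5.2.1 applies. ∎

# Chapter 6. Conclusion

## 6.1 A Comparison Between the Two Directions

A monoidal double category contains a weak structure in its horizontal direction and a structure with strict interchange in its vertical direction. By Corollary 5.1.4, the horizontal structure can be any monoidal bicategory. By Theorem 5.1.2, the only limit on how much of it can also be placed vertically is the braiding of the scalars. Theorem 4.1.2 is the extreme case, with several objects, in which everything is made vertical.

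Two questions remain. The first is to decide when a symmetric monoidal bicategory is equivalent to a strict symmetric monoidal 2-category. In that setting a connected closed diagram can have nontrivial symmetries, so Lemma 2.3.7 has no direct analogue. The second is to find the corresponding criterion for tetracategories. There one would need to understand the relations between relations among interchangers, which we have not considered here.
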